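# Optimal constants in weighted Davis inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wollgast and Zorin-Kranich proved a weighted Davis inequality for martingales in $q$-uniformly convex Banach spaces. We strengthen it, replace $t^q$ by an arbitrary convex function, and identify the best constant in every Banach space. This gives the optimal constant in their theorem for every exponent and every convexity constant. For the square function we prove the sharp inequality $\mathbb E(Sf\,w)\le\sqrt3\,\mathbb E(f^*w^*)$ for arbitrary weights, and its sharp analogue for $L^p$-valued martingales. We also find the best constant in $\mathbb E(Sf\,w)\le C\,\mathbb E(f^*w)$ for every value of the $A_1$ characteristic of $w$.

## 1. Introduction

Let $(X,|\cdot|)$ be a nonzero real Banach space with closed unit ball $\mathbb B$. Let $(f_n)_{n=0}^N$ be an $X$-valued martingale, and let $(w_n)_{n=0}^N$ be an adapted sequence of nonnegative random variables. Write
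$$df_n=f_n-f_{n-1},\qquad f_n^*=\max_{k\le n}|f_k|,\qquad w_n^*=\max_{k\le n}w_k,$$
$$f^*=f_N^*,\qquad w^*=w_N^*,\qquad S_qf=\Big(|f_0|^q+\sum_{n=1}^N|df_n|^q\Big)^{1/q},\qquad S=S_2.$$

A *weight* is an integrable random variable $w\ge0$, and in that case $w_n=\mathbb E(w\mid\mathcal F_n)$. We may assume $w=w_N$. The characteristic $[w]_{A_1}$ is the least $c$ such that $w^*\le cw$. Best constants are taken over all $N$ and all filtrations. A martingale is *simple* if it takes finitely many values.

### Known results

Davis [D] proved $\mathbb E Sf\le C\,\mathbb Ef^*$, and Burkholder [B] showed that the best constant is $\sqrt3$. Osękowski [O1] proved $\mathbb E(Sf\,w)\le\sqrt3\,\mathbb E(f^*w^*)$ in continuous time, assuming that the weight martingale has continuous paths. This assumption excludes discrete time. For dyadic martingales he proved $\mathbb E(Sf\,w)\le\sqrt{5[w]_{A_1}}\,\mathbb E(f^*w)$, with optimal exponent $1/2$ [O2].

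Wollgast and Zorin-Kranich [WZ] considered spaces in which, for some $q\ge2$ and $\delta>0$,
$$|x+h|^q\ge|x|^q+\phi'(x)h+\delta|h|^q\qquad(x,h\in X).\tag{1}$$
Here $\phi'(x)h$ is the one-sided directional derivative of $\phi=|\cdot|^q$. Their main theorem states that
$$\mathbb E\Big(\gamma|f_0|w_0+\delta\sum_{n=1}^N\frac{|df_n|^q}{(f_n^*)^{q-1}}w_n\Big)\le\gamma\,\mathbb E(f^*w^*)\tag{2}$$
with
$$\gamma=\max\Big\{\frac{q(t_0+1)}{t_0-1},\,2q,\,2^q\Big\},\qquad\text{where } t_0>1 \text{ solves } t_0^q=1+q(t_0+1).$$
Their proof permits $2^q\delta$ in place of $2^q$, which leaves a bound of order $q^2/\log q$.

In Hilbert space they obtained the sharp values $\gamma=4$ in general and $\gamma=3$ for $w_n\equiv1$. They deduced, for all filtrations,
$$\mathbb E(Sf\,w)\le2\,\mathbb E(f^*w^*),\qquad \mathbb E(Sf\,w)\le2[w]_{A_1}^{1/2}\,\mathbb E(f^*w).\tag{3}$$

To my knowledge, (2) and (3) are the best previous bounds in this generality. The recent paper [CJQW] treats the related problem of the optimal power of $[w]_{A_p}$ for $S$ on $L^p(w)$, $1<p<\infty$.

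### New results

Let $\psi:[0,2]\to[0,\infty)$ be continuous and convex, with $\psi(0)=0$. Let $K=K_\psi(X)$ be the least constant such that
$$\mathbb E\sum_{n\ge1}\psi(|dg_n|)\le K(1-|g_0|)\tag{4}$$
for all simple $\mathbb B$-valued martingales $g$ with constant $g_0$. If there is no such constant, let $K=\infty$. Put
$$\alpha=K+\psi(1),\qquad \beta=\max\{\alpha,\psi(2)\},\qquad \Psi_n=f_n^*\,\psi\big(|df_n|/f_n^*\big),$$
with $\Psi_n=0$ when $f_n^*=0$.

**Theorem 1.** *If $K<\infty$, then for every martingale $f$ and every nonnegative adapted sequence $(w_n)$,*
$$\mathbb E\Big(\beta|f_0|w_0+\sum_{n=1}^N\big[\Psi_n+(\beta-\alpha)(f_n^*-f_{n-1}^*)\big]w_n\Big)\le\beta\,\mathbb E(f^*w^*).\tag{5}$$
*For every $X$ and $\psi$, the best constant $A$ in*
$$\mathbb E\Big(A|f_0|w_0+\sum_{n=1}^N\Psi_nw_n\Big)\le A\,\mathbb E(f^*w^*)\tag{6}$$
*is $\beta$, also if $(w_n)$ is required to be a martingale. For $w_n\equiv1$ the best constant is $\alpha$.*

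The largest $\delta$ for which $\mathbb R$ satisfies (1) is
$$\kappa_q=\inf_{h\in\mathbb R\setminus\{0\}}\frac{|1+h|^q-1-qh}{|h|^q}.$$
Hence (1) can hold only when $\delta\le\kappa_q$.

**Theorem 2.** *Let $q\ge2$ and $0<\delta\le\kappa_q$. Under (1), inequality (2) holds with*
$$\gamma=\max\{q+\delta,\;2^q\delta\},$$
*and with $\gamma=q+\delta$ if $w_n\equiv1$. For every pair $(q,\delta)$, both values are optimal in some space of dimension at most three that satisfies (1).*

*Consequently, the best constant in (2) that depends only on $q$ is $\max\{q+\kappa_q,2^q\kappa_q\}$. It is at most $2q$, and it equals $q+\kappa_q$ for $q\ge16$.*

For example, when $q=4$ the best constant is $16/3$, while [WZ] state the value $16$.

**Theorem 3.** *Let $q\ge2$, $\psi(t)=t^q$ and $K<\infty$. For every weight $w$,*
$$\mathbb E\Big[\Big(\alpha|f_0|+\sum_{n=1}^N\frac{|df_n|^q}{(f_n^*)^{q-1}}\Big)w\Big]\le\mathbb E\big[f^*\big(\alpha w+\beta(w^*-w)\big)\big]\tag{7}$$
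*and*
$$\mathbb E(S_qf\,w)\le\alpha^{1/q}\,\mathbb E(f^*w^*).\tag{8}$$
*In the following cases, the constant in (8) has the stated value and is optimal, even for $w\equiv1$.*

| $X$ | $q$ | $\alpha^{1/q}$ |
|---|---|---|
| Hilbert space | $2$ | $\sqrt3$ |
| $L^p(0,1)$, $1<p\le2$ | $2$ | $\sqrt{(p+1)/(p-1)}$ |
| $L^p(0,1)$, $2\le p<\infty$ | $p$ | $(1+p/\kappa_p)^{1/p}$ |

In Hilbert space, (7) reads
$$\mathbb E\Big[\Big(3|f_0|+\sum_{n=1}^N\frac{|df_n|^2}{f_n^*}\Big)w\Big]\le\mathbb E\big[f^*(4w^*-w)\big].$$
Thus the two sharp constants $3$ and $4$ of [WZ] come from one stronger inequality.

**Theorem 4.** *Let $X$ be a Hilbert space, $c\ge1$ and $[w]_{A_1}\le c$. Then*
$$\mathbb E(Sf\,w)\le C(c)\,\mathbb E(f^*w),\qquad C(c)=\frac1c\sum_{k=0}^\infty\Big(1-\frac1c\Big)^k\sqrt{4k+3}.\tag{9}$$
*The constant $C(c)$ is optimal for every $c$, already for $X=\mathbb R$. Moreover, $C(c)<\sqrt{\pi c}$, and $C(c)/\sqrt c\to\sqrt\pi$ as $c\to\infty$.*

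So the optimal replacements for the two factors $2$ in (3) are $\sqrt3$ and $\sqrt\pi$.

Theorem 1 also removes the need for a power-type assumption. Let
$$\delta_X(t)=\inf\{1-|x+y|/2:\ x,y\in\mathbb B,\ |x-y|\ge t\}$$
be the modulus of convexity of $X$.

**Corollary 5.** *In every Banach space of dimension at least two,*
$$\mathbb E\Big(|f_0|w_0+\sum_{n=1}^Nf_n^*\,\delta_X\Big(\frac{|df_n|}{4f_n^*}\Big)w_n\Big)\le\mathbb E(f^*w^*).$$

The proofs use Burkholder's method of special functions. The extremal function in Section 2 is of the kind used in [B] and in Pisier's renorming theorem [P]. The examples build on two known devices: rare large jumps, from [B], and sign changes on which the weight concentrates, from [WZ, §4].

## 2. Proof of Theorem 1

### Supporting functionals

Assume $K<\infty$. For $x\in\mathbb B$, let $B(x)$ be the supremum of the left side of (4) over simple $\mathbb B$-valued martingales starting at $x$. Then
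$$0\le B(x)\le K(1-|x|).$$
Suppose that $x=\sum p_iu_i$ is a finite convex combination of points of $\mathbb B$. Concatenating martingales gives
$$\sum_ip_i\big[\psi(|u_i-x|)+B(u_i)\big]\le B(x).\tag{10}$$

**Lemma 6.** *For each $x\in\mathbb B$ there is $\ell_x\in X^*$ with $\|\ell_x\|\le K$ and*
$$\psi(|u-x|)+B(u)\le B(x)+\ell_x(u-x)\qquad(u\in\mathbb B).$$

*Proof.* First let $|x|<1$. Let $H$ be the least concave majorant on $\mathbb B$ of $u\mapsto\psi(|u-x|)+B(u)$. Then $0\le H\le K+\psi(2)$, and (10) gives $H(x)=B(x)$.

A bounded concave function is continuous at interior points. By the Hahn–Banach theorem there is therefore $\ell_x\in X^*$ with $H(u)\le B(x)+\ell_x(u-x)$ on $\mathbb B$. Taking $u=x+(1-|x|)e$ with $|e|=1$ gives
$$0\le(1-|x|)\big(K+\ell_x(e)\big).$$
Hence $\|\ell_x\|\le K$.

If $|x|=1$, take a weak\* cluster point of $\ell_{rx}$ as $r\uparrow1$. The inequality passes to the limit because $\psi$ is continuous and $B(rx)\to0=B(x)$. ∎

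### The upper bound

Suppose first that the $\sigma$-algebras are finite. Put
$$m_n=f_n^*,\qquad \Delta_n=m_n-m_{n-1},\qquad u_n=f_n/m_n,$$
with $u_n=0$ if $m_n=0$. Abbreviate
$$B_n=B(u_n),\qquad \ell_n=\ell_{u_n},\qquad e_n=\psi(|u_n-u_{n-1}|),$$
and define
$$V_n=m_n(\beta-B_n),\qquad L_n=\Psi_n+(\beta-\alpha)\Delta_n\ge0.$$

We start from the identity
$$df_n=m_{n-1}(u_n-u_{n-1})+\Delta_nu_n.\tag{11}$$
Since $\psi(|\cdot|)$ is convex, it gives $\Psi_n\le m_{n-1}e_n+\psi(1)\Delta_n$. If $\Delta_n>0$, then $|u_n|=1$ and $B_n=0$. So in all cases $V_n=m_{n-1}(\beta-B_n)+\beta\Delta_n$. Therefore
$$V_n-L_n\ge m_{n-1}(\beta-e_n-B_n)+K\Delta_n.\tag{12}$$

We bound the right side of (12) in two ways. With $r=|u_n|$,
$$e_n+B_n\le\psi(1+r)+K(1-r)\le\beta,$$
because the middle expression is convex in $r\in[0,1]$ and has endpoint values $\alpha$ and $\psi(2)$. Hence $V_n-L_n\ge0$.

Next, Lemma 6 and (11) give
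$$m_{n-1}(e_n+B_n)\le m_{n-1}B_{n-1}+\ell_{n-1}(df_n)+K\Delta_n.$$
Hence $V_n-L_n\ge V_{n-1}-\ell_{n-1}(df_n)$.

Using both bounds,
$$w_n^*V_n-w_nL_n\ \ge\ w_n^*(V_n-L_n)\ \ge\ w_{n-1}^*(V_n-L_n)\ \ge\ w_{n-1}^*V_{n-1}-w_{n-1}^*\ell_{n-1}(df_n).$$
We have $V_0=\beta|f_0|$ and $V_N\le\beta f^*$. Summing over $n$ gives the pathwise inequality
$$\beta|f_0|w_0+\sum_{n=1}^NL_nw_n\le\beta f^*w^*+\sum_{n=1}^Nw_{n-1}^*\ell_{n-1}(df_n).$$
The last sum has mean zero, which proves (5).

For a general filtration, truncation and monotone convergence allow us to assume that the $w_n$ are bounded. Choose finite $\sigma$-algebras $\mathcal F_n^k\subset\mathcal F_n$, increasing in both indices, such that $f_n$ and $w_n$ are measurable with respect to $\bigvee_k\mathcal F_n^k$ up to null sets. Apply (5) to $\mathbb E(f_N\mid\mathcal F_n^k)$ and $\mathbb E(w_n\mid\mathcal F_n^k)$. As $k\to\infty$, these converge to $f_n$ and $w_n$ almost surely and in $L^1$. The right side of (5) converges, and Fatou's lemma applies to the left side.

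In particular, (6) holds with $A=\beta$. If $w_n\equiv1$, the extra terms in (5) telescope, and (6) holds with $A=\alpha$. Since $f^*w^*\ge|f_0|w_0$, inequality (6) remains true when $A$ is increased.

### The lower bounds

Suppose that (6) holds for $w_n\equiv1$ with a finite $A$. Let $g$ be as in (4), and write $g_0=r\xi$ with $|\xi|=1$ and $0\le r\le1$. If $r=1$, applying (6) to $g$ shows that the left side of (4) vanishes.

If $r<1$, fix $T>1$ and start $f$ at $\xi$. With probability $\rho=(1-r)/(T-r)$, jump to $T\xi$ and stop. Otherwise move to $g_0$ and then follow $g$. This is a martingale, and (6) gives
$$\rho T\,\psi(1-1/T)+(1-\rho)\,\mathbb E\sum_n\psi(|dg_n|)\le A\rho(T-1).$$
Letting $T\to\infty$ gives $\mathbb E\sum_n\psi(|dg_n|)\le(A-\psi(1))(1-r)$. Thus $A\ge\alpha$.

For the weighted inequality, take $N=1$ and $(f_0,w_0)=(\xi,1)$. Let $(f_1,w_1)=(-\xi,1/\rho)$ with probability $\rho\in(0,1)$, and $(f_1,w_1)=(\frac{1+\rho}{1-\rho}\xi,0)$ otherwise. Both processes are martingales, and (6) gives $\psi(2)\le A(1+\rho)$. Letting $\rho\to0$ gives $A\ge\psi(2)$, so $A\ge\beta$. ∎

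## 3. Uniformly convex spaces

### Proof of Theorem 2

Let $\psi(t)=t^q$. Condition (1) is equivalent to
$$\mathbb E|Z|^q-|\mathbb EZ|^q\ge\delta\,\mathbb E|Z-\mathbb EZ|^q\quad\text{for all simple $X$-valued }Z.\tag{13}$$
Indeed, (1) implies (13) by Jensen's inequality for the convex function $h\mapsto\phi'(x)h$. Conversely, let $Z=x+h$ with probability $\rho$ and $Z=x$ otherwise. Dividing (13) by $\rho$ and letting $\rho\downarrow0$ gives (1).

Apply (13) conditionally to a martingale $g$ as in (4). This gives
$$\delta\,\mathbb E\sum_n|dg_n|^q\le1-|g_0|^q\le q(1-|g_0|),$$
so
$$K\le q/\delta.\tag{14}$$
Theorem 1 now gives both asserted inequalities. To prove optimality, it suffices to find a space that satisfies (13) and has $K=q/\delta$.

We first find a space $Y$ of dimension at most two whose largest constant in (13) is exactly $\delta$. If $\delta=\kappa_q$, take $Y=\mathbb R$. Otherwise consider the norms $|y|^q=\|y\|_1^q+\tau\|y\|_q^q$ on $\mathbb R^2$, where $\tau>0$. The largest constant in (13) for such a norm is
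$$d(\tau)=\inf_{Z\text{ nonconstant}}\frac{D_1(Z)+\tau D_q(Z)}{E_1(Z)+\tau E_q(Z)},$$
where $D_j(Z)=\mathbb E\|Z\|_j^q-\|\mathbb EZ\|_j^q\ge0$ and $E_j(Z)=\mathbb E\|Z-\mathbb EZ\|_j^q$. The function $d$ has three properties.

- Multiplying $\tau$ by $\lambda\ge1$ changes each quotient by a factor in $[1/\lambda,\lambda]$. So $d$ is continuous.
- If $Z$ is uniform on the two standard basis vectors, then $D_1(Z)=0$. So $d(\tau)\to0$ as $\tau\to0$.
- We have $D_q\ge\kappa_qE_q$ and $E_1\le2^{q-1}E_q$. So $d(\tau)\ge\kappa_q\tau/(2^{q-1}+\tau)$.

Hence $d$ takes every value in $(0,\kappa_q)$, and $Y$ exists.

The space $X=Y\oplus_q\mathbb R$ also satisfies (13), because $\delta\le\kappa_q$. Given a simple $Y$-valued $Z$ and a small $\varepsilon>0$, put
$$g_1=\big(\varepsilon Z,\,(1-\varepsilon^q|Z|^q)^{1/q}\big),\qquad g_0=\mathbb Eg_1.$$
Then $|g_1|=1$ and $|dg_1|\ge\varepsilon|Z-\mathbb EZ|$. Also
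$$1-|g_0|=\frac{\varepsilon^q}{q}\big(\mathbb E|Z|^q-|\mathbb EZ|^q\big)+O(\varepsilon^{2q}).$$
Letting $\varepsilon\to0$ in (4) shows that $Y$ satisfies (13) with constant $q/K_\psi(X)$. By the choice of $Y$, we get $K_\psi(X)\ge q/\delta$, as required.

It remains to estimate $\kappa_q$. Taking $h=-2$ gives $2^q\kappa_q\le2q$, and in particular $\kappa_q\le1$. Now take $h=-1-z$ with $z=q^{1/q}\le2$. Since $(1+z)^q\ge2^qz^{q/2}=2^q\sqrt q$, we get $2^q\kappa_q\le4\sqrt q$. This is at most $q$ when $q\ge16$. ∎

### Proof of Corollary 5

We use two classical facts: $\delta_X(t)/t$ is nondecreasing [LT, §1.e], and $\delta_X(t)\le1-\sqrt{1-t^2/4}\le t^2/4$ [N]. They show that
$$\psi(t)=\int_0^{t/2}\frac{\delta_X(s)}{s}\,ds$$
is convex and satisfies
$$\delta_X(t/4)\le\psi(t)\le\min\{\delta_X(t/2),\,t^2/32\}.$$

Let $\Phi(x)=|x|/2+|x|^2/8$. Write $x=a\xi$ and $y=b\eta$, with unit vectors $\xi,\eta$ and $a,b\in[0,1]$. Put $d=|\xi-\eta|$, and let $\xi^*$ be a norming functional for $\xi$. Then
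$$1-\xi^*(\eta)\ge2-|\xi+\eta|\ge2\delta_X(d).$$
Consequently,
$$\begin{aligned}\Phi(y)-\Phi(x)-\Big(\frac12+\frac a4\Big)\xi^*(y-x)&=\frac{(a-b)^2}8+\Big(\frac12+\frac a4\Big)b\big(1-\xi^*(\eta)\big)\\&\ge\frac{(a-b)^2}8+\delta_X(bd).\end{aligned}$$
Since $|x-y|\le|a-b|+bd$, one of $|a-b|$ and $bd$ is at least $|x-y|/2$. In either case the last line is at least $\psi(|x-y|)$.

For $g$ as in (4), it follows that
$$\mathbb E\sum_n\psi(|dg_n|)\le\frac58-\Phi(g_0)\le\frac34(1-|g_0|).$$
Thus $K\le3/4$ and $\beta\le25/32$. So (6) holds with $A=1$, which gives the corollary. ∎

## 4. Proof of Theorem 3

### The inequalities

Put $a=\mathbb E(f^*w)$ and $b=\mathbb E(f^*w^*)$, so that $a\le b$. We may assume $b<\infty$. On the left of (5), each $w_n$ multiplies a nonnegative $\mathcal F_n$-measurable variable, so it may be replaced by $w$. The increments of $f_n^*$ then telescope, and we obtain (7).

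Next we show that $\beta\le q\alpha$. Fix a unit vector $\xi$. Let $g_1=-\xi$ with probability $\rho<1/2$ and $g_1=\xi$ otherwise, and let $g_0=\mathbb Eg_1$. Then (4) gives $\rho(2-2\rho)^q\le2\rho K$. Letting $\rho\to0$ yields
$$K\ge2^{q-1},\qquad\text{and hence}\qquad\beta\le2\alpha\le q\alpha.\tag{15}$$

We have $(S_qf)^q\le(f^*)^{q-1}\big(|f_0|+\sum_n\Psi_n\big)$. Hölder's inequality, (7), the AM–GM inequality and (15) now give
$$\mathbb E(S_qf\,w)\le a^{1-1/q}\big(\alpha a+\beta(b-a)\big)^{1/q}\le\alpha^{1/q}\Big(a+\frac{\beta}{q\alpha}(b-a)\Big)\le\alpha^{1/q}b.$$
This proves (8).

The spaces in the table satisfy (1) with $\delta=1$, $\delta=p-1$ and $\delta=\kappa_p$, respectively. The first case is an identity. The third follows by integrating the scalar case of (13). For the second, use the inequality
$$\tfrac12\big(\|x+y\|_p^2+\|x-y\|_p^2\big)\ge\|x\|_p^2+(p-1)\|y\|_p^2\qquad(1<p\le2)$$
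from [BCL]. It shows that $t\mapsto\|x+th\|_p^2-(p-1)t^2\|h\|_p^2$ is convex, which gives (1).

By (14), in each case $\alpha\le\alpha_0:=1+q/\delta$, and $\alpha_0^{1/q}$ is the number in the table. The next lemma shows that no smaller constant works in (8) for $w\equiv1$. In particular, $\alpha=\alpha_0$.

### Extremal martingales

**Lemma 7.** *Let $X$ be $\mathbb R$ or $L^p(0,1)$, with $q$ and $\alpha_0$ as above. For every $\varepsilon\in(0,1)$ there are a bounded martingale $f$ with $|f_N|=f^*\ge1$ and an event $E\in\mathcal F_N$ such that*
$$(S_qf)^q\ge(\alpha_0-\varepsilon)(f^*)^q\ \text{ on }E,\qquad \mathbb E(f^*1_E)\ge(1-\varepsilon)\,\mathbb Ef^*.$$

*Proof.* **Step 1: a random move.** We find an integer $J\ge1$, a number $b>0$ and a random move $x\mapsto Rx$ such that
$$|Rx|=|x|,\qquad \mathbb E\,Rx=(1-1/J)x,\qquad |Rx-\mathbb E\,Rx|=b|x|,$$
and
$$J(J^{-q}+b^q)>\alpha_0-1-\varepsilon/2.\tag{16}$$
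For $X=\mathbb R$, take $J=b=1$ and $Rx=\pm x$ with equal probabilities.

For $X=L^p(0,1)$, identify $X$ isometrically with $L^p(\mathbb T^{\mathbb N})$, where $\mathbb T=\mathbb R/\mathbb Z$. Suppose that $\eta$ is a bounded function on $\mathbb T$ with mean zero and $\|1+\eta\|_p=(1-1/J)^{-1}$. In round $k$ of Step 2, the current vector $x$ will depend only on the coordinates $s_1,\dots,s_{k-1}$. We then put
$$(Rx)(s)=(1-1/J)\,x(s)\big(1+\eta(s_k+\omega_k)\big),$$
where the $\omega_k$ are independent and uniform on $\mathbb T$. The three identities hold with $b=(1-1/J)\|\eta\|_p$, and
$$Jb^q=(1-1/J)^{q-1}\,\frac{\|\eta\|_p^q}{\|1+\eta\|_p-1}.$$

We choose $\eta$ from one of the following families.

- If $p\le2$, let $\eta_\tau=\tau$ on one half of $\mathbb T$ and $\eta_\tau=-\tau$ on the other. As $\tau\downarrow0$, the last quotient tends to $2/(p-1)=\alpha_0-1$.
- If $p>2$, let $\eta_\tau=h(1_{[0,\tau)}-\tau)$ with $h\ne0$. The quotient tends to $p|h|^p/(|1+h|^p-1-ph)$. For a suitable $h$, this is arbitrarily close to $p/\kappa_p=\alpha_0-1$.

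In both cases $\|1+\eta_\tau\|_p$ is continuous in $\tau$, exceeds $1$, and tends to $1$ as $\tau\downarrow0$. So for all large $J$ we can choose $\tau_J$ with $\|1+\eta_{\tau_J}\|_p=(1-1/J)^{-1}$ and $\tau_J\to0$. Then (16) holds for large $J$.

**Step 2: iteration.** Fix $T>1$ and an integer $M\ge1$, and put $\rho=1/(J(T-1)+1)$. Start at a unit vector, namely the constant function $1$ in the $L^p$ case. Proceed in rounds of two time steps. A round that starts at $x$ has one of two outcomes.

- *Success*, with probability $\rho$: move to $Tx$ and stay there for one step.
- *Failure*, with probability $1-\rho$: move to $(1-1/J)x$, and then to $Rx$.

Since $\rho T+(1-\rho)(1-1/J)=1$, this defines a martingale. Stop after $J$ consecutive failures or after $M$ successes, whichever comes first. Let $E$ be the event that the first alternative occurs. If there are $j$ successes in total, then $|f_N|=f^*=T^j$.

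On $E$, the final $J$ failures contribute $J(J^{-q}+b^q)(f^*)^q$ to $(S_qf)^q$. The last success, or $f_0$ if there is none, contributes at least $(1-1/T)^q(f^*)^q$. By (16), the first assertion holds for large $T$.

Let $P=1-(1-\rho)^J$. As $T\to\infty$ we have $TP\to1$, so
$$\mathbb E(f^*1_E)=(1-P)\sum_{j=0}^{M-1}(TP)^j\to M,\qquad \mathbb E(f^*1_{E^c})=(TP)^M\to1.$$
Choosing first $M$ and then $T$ large gives the second assertion. ∎

This completes the proof of Theorem 3.

## 5. Proof of Theorem 4

### The special function

Let $\theta=1-1/c$. Let $G$ be an auxiliary geometric variable with $\mathbb P(G=k)=(1-\theta)\theta^k$ for $k\ge0$. Put
$$F(s)=\mathbb E\sqrt{s+4G},\qquad C=F(3)=C(c),\qquad\lambda=F'(3).$$
Shifting the summation index gives
$$cF(s)-(c-1)F(s+4)=\sqrt s\qquad(s\ge0).\tag{17}$$

Define $W:\mathbb R\to\mathbb R$ by
$$W(s)=\begin{cases}\lambda(s-3),&s\le3,\\ F(s)-C,&s\ge3.\end{cases}$$
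This function is $C^1$, increasing and concave, with $W'\le\lambda$. Also $W\ge F-C$ on $[0,\infty)$.

We claim that
$$tW(a+\mu/t^2)\le W(a+\mu)\qquad(a\le3,\ \mu\ge0,\ t\ge1).\tag{18}$$
With $\sigma=a+\mu/t^2$, the derivative of the left side in $t$ is $W(\sigma)-2(\sigma-a)W'(\sigma)$. If $\sigma\le3$, this is nonpositive because $W(\sigma)\le0$. If $\sigma\ge3$, it equals
$$\mathbb E\frac{a+4G}{\sqrt{\sigma+4G}}-C\le\mathbb E\sqrt{3+4G}-C=0.$$
This proves (18).

We may assume $\mathbb E(f^*w)<\infty$. We may also assume $|f_0|>0$: otherwise replace $f$ by $(f,\varepsilon)$ in $X\oplus_2\mathbb R$, and let $\varepsilon\to0$ at the end. Put $m_n=f_n^*$ and $s_n=|f_0|^2+\sum_{k=1}^n|df_k|^2$. Define
$$P_n=m_nW\Big(1+\frac{s_n-|f_n|^2}{m_n^2}\Big),\qquad Q_n=m_nW\Big(4+\frac{s_n}{m_n^2}\Big),$$
and, for $n\ge1$,
$$Z_n=m_{n-1}W\Big(1+\frac{s_n-|f_n|^2}{m_{n-1}^2}\Big).$$

**Lemma 8.** *For $n\ge1$,*
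$$\text{(i)}\ \ P_n\le Z_n,\qquad\text{(ii)}\ \ P_n\le Q_{n-1},\qquad\text{(iii)}\ \ P_n-Q_n\le Z_n-Q_{n-1}.$$

*Proof.* By homogeneity, assume $m_{n-1}=1$. Write $t=m_n$, $s=s_{n-1}$ and
$$\mu=s_n-|f_n|^2=s+|f_{n-1}|^2-2\langle f_{n-1},f_n\rangle.$$
Since $|f_{n-1}|\le1\le t$ and $|f_n|\le t$,
$$s+1-2t\le\mu\le s+1+2t.\tag{19}$$
In particular, $\mu\ge-2t$. In this notation,
$$P_n=tW(1+\mu/t^2),\qquad Z_n=W(1+\mu),\qquad Q_{n-1}=W(4+s).$$

If $t=1$, then $P_n=Z_n\le Q_{n-1}\le Q_n$, which gives all three claims. Now let $t>1$. Then $|f_n|=t$, so $Q_n=tW(5+\mu/t^2)$.

(i) If $\mu\ge0$, apply (18) with $a=1$. If $\mu<0$, both arguments of $W$ lie in its linear range, and
$$Z_n-P_n=\lambda(t-1)(2+\mu/t)\ge0.$$

(ii) By (19), $\mu\le s+2+t^2$. Applying (18) with $a=2$ gives
$$P_n\le tW\big(2+(s+2)/t^2\big)\le W(4+s).$$

(iii) By (19), $4+s\le\mu+3+2t\le1+\mu+4t$. Hence
$$Q_{n-1}-Z_n\le t\int_0^4W'(1+\mu+tr)\,dr,\qquad Q_n-P_n=t\int_0^4W'(1+\mu/t^2+r)\,dr.$$
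We show that the second integrand is at least the first. If $\mu/t^2+r\le2$, the second integrand equals $\lambda=\max W'$. Otherwise, by concavity, it suffices to check that $\mu+tr\ge\mu/t^2+r$. This is equivalent to
$$r\ge-\mu/t-\mu/t^2,$$
which holds because $r>2-\mu/t^2$ and $2\ge-\mu/t$. ∎

### The upper bound

Put
$$U_n=w_n^*P_n-(w_n^*-w_n)Q_n.$$
With $v=w_{n-1}^*$, we claim that
$$U_n\le vZ_n-(v-w_n)Q_{n-1}.\tag{20}$$
If $w_n\le v$, then $U_n=w_nP_n+(v-w_n)(P_n-Q_n)$, and (20) follows from (i) and (iii). If $w_n>v$, then $U_n=vP_n+(w_n-v)P_n$, and (20) follows from (i) and (ii).

The increment of $s_n-|f_n|^2$ is $-2\langle f_{n-1},df_n\rangle$. Concavity of $W$ therefore gives
$$Z_n\le P_{n-1}+\langle\xi_{n-1},df_n\rangle,$$
where $\xi_{n-1}$ is $\mathcal F_{n-1}$-measurable and $|\xi_{n-1}|\le2\lambda$.

All terms in (20) are integrable. Indeed, $s_n\le(4n+1)m_n^2$ and $|Z_n-P_{n-1}|\le2\lambda|df_n|$, so each term is bounded by a constant times $f^*w^*\le cf^*w$. Since $f$ and $(w_n)$ are martingales, taking expectations in (20) gives $\mathbb EU_n\le\mathbb EU_{n-1}$. Hence
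$$\mathbb EU_N\le\mathbb EU_0=W(1)\,\mathbb E(|f_0|w_0)\le0.$$

Let $\sigma=s_N/m_N^2$. Then $P_N\ge m_NW(\sigma)$. Using $w^*\le cw$ and then (17),
$$\begin{aligned}U_N&\ge m_N\big[wW(\sigma+4)-w^*\big(W(\sigma+4)-W(\sigma)\big)\big]\\&\ge m_Nw\big[cW(\sigma)-(c-1)W(\sigma+4)\big]\\&\ge m_Nw\big[cF(\sigma)-(c-1)F(\sigma+4)-C\big]\\&=w\,(Sf-Cf^*).\end{aligned}$$
This proves (9).

### Sharpness

Take the real martingale $f$ and the event $E$ from Lemma 7, and keep the weight process equal to $1$ up to time $N$. Fix $\rho\in(0,1)$ and an integer $L\ge1$. Put $\Lambda=\theta/\rho+1/c\ge1$.

Continue with at most $L$ trials, independent of each other and of $\mathcal F_N$. Each trial changes the current values $(x,u)$ of the martingale and the weight process as follows.

- With probability $\rho$, move to $(-x,\Lambda u)$.
- With probability $1-\rho$, move to $\big(\frac{1+\rho}{1-\rho}x,\,u/c\big)$ and stop.

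Both coordinates are martingales. Let $\tilde f$ be the extended martingale and $w$ the final weight. The weight process is nondecreasing except for at most one final division by $c$, so $w^*\le cw$. By independence,
$$\mathbb E(\tilde f^*w)\le\frac{1+\rho}{1-\rho}\,\mathbb Ef^*.$$
Each sign change adds $4(f^*)^2$ to $(S\tilde f)^2$. Therefore
$$\mathbb E(S\tilde f\,w)\ge(1-\varepsilon)\,\mathbb Ef^*\cdot\frac{1-\rho}{c}\sum_{k=0}^{L-1}(\rho\Lambda)^k\sqrt{3-\varepsilon+4k}.$$
Let $\rho\to0$, so that $\rho\Lambda\to\theta$. Then let $\varepsilon\to0$ and $L\to\infty$. This shows that no constant smaller than $C(c)$ works in (9).

### The constant $\sqrt\pi$

Let $b_k=2\Gamma(k+3/2)/k!$. The binomial series gives
$$\sqrt{\pi c}=\frac1c\sum_{k\ge0}b_k\theta^k.$$
We have $b_{k+1}/b_k=(2k+3)/(2k+2)$ and
$$(2k+3)^2(4k+3)=(2k+2)^2(4k+7)-1.$$
So $b_k^2/(4k+3)$ is strictly decreasing. By Stirling's formula, its limit is $1$. Thus $\sqrt{4k+3}<b_k$ for all $k$, which gives $C(c)<\sqrt{\pi c}$.

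Finally, $\sqrt{4k+3}/b_k\to1$ and $\sum_k b_k=\infty$. So the ratio of the series for $C(c)$ and $\sqrt{\pi c}$ tends to $1$ as $\theta\uparrow1$. ∎

**Remarks.**

1. The constants in the table of Theorem 3 and in (9) remain optimal under the restriction $f_0=0$. To see this, multiply the examples by an independent random sign and add an initial step from $0$.
2. The scalar cases of (8) and (9) extend to càdlàg martingales, with $Sf$ the square root of the quadratic variation. Apply them along refining partitions and use Fatou's lemma. In particular, the bound $\sqrt3$ of [O1] holds without any continuity assumption on the weight.
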